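\documentclass[notitlepage,leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}

\title{\bf On the Nirenberg problem on spheres:\\ Infinitely many solutions without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} Let $n\ge7$ and let $K$ be a positive Morse function on $\Sn$ whose Laplacian does not vanish at its critical points. Ahmedou, Ben Ayed and El Mehdi found generic conditions under which $K$ is the scalar curvature of at least $N$ conformal metrics, provided that its oscillation is below a threshold depending on $N$. We obtain infinitely many metrics, of unbounded energy, for one and the same function. This holds when $K$ has two local maxima and its oscillation, multiplied by a logarithm of its Lipschitz constant, is below a dimensional constant. It also holds for $K=1+\e h$ with $\e$ small, as soon as $h$ has two critical points with negative Laplacian. We assume neither symmetry of $K$ nor nondegeneracy of the solutions.

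\tableofcontents

\section{Introduction and main results}

A question going back to Nirenberg asks which positive functions $K$ on the round sphere $(\Sn,g_0)$, $n\geq 3$, are scalar curvatures of metrics conformal to $g_0$. Up to a constant factor, the metric $u^{4/(n-2)}g_0$ has curvature $K$ exactly when
$$
(\mathcal N_K)\qquad L_{g_0}u=Ku^{(n+2)/(n-2)},\quad u>0\quad\mbox{on }\Sn,
$$
where $L_{g_0}=-\Delta_{g_0}+n(n-2)/4$. Kazdan and Warner \cite{KW} showed that there may be no solution. Sufficient conditions for existence were given, among others, by Bahri--Coron \cite{BC2}, Chang--Yang \cite{CY}, Li \cite{Li}, Bahri \cite{B} and Malchiodi--Mayer \cite{MM2}.

The solutions are the positive critical points of
$$
I_K(u)=\frac12\int_{\Sn}uL_{g_0}u\,dv_{g_0}-\frac{n-2}{2n}\int_{\Sn}K|u|^{2n/(n-2)}dv_{g_0}.
$$
This functional loses compactness through bubbles. A bubble at a point $a$ carries the energy $\frac1nS_nK(a)^{(2-n)/2}$, where $S_n=(n(n-2)/4)^{n/2}|\Sn|$. Compactness is restored if the exponent is lowered by $\tau>0$. Blow up with bounded energy as $\tau\to0$ was described by Malchiodi and Mayer \cite{MM1} when the weak limit is zero, and by Ahmedou, Ben Ayed and El Mehdi \cite{ABE1} when it is not. It takes place on the set
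$$
\mathcal K^\infty=\{y\in\Sn:\ \nabla K(y)=0,\ \Delta K(y)<0\}.
$$

Let $\mathcal K_\e$ be the class of smooth positive functions with $K_{\max}/K_{\min}-1<\e$, and consider the following conditions.

\smallskip
\noindent{\bf (H1)} Every critical point $y$ of $K$ is nondegenerate and $\Delta K(y)\ne0$.\\
{\bf (H2)} Every solution of $(\mathcal N_K)$ is nondegenerate.\\
{\bf (H3)} $m:=\#\mathcal K^\infty\ge2$.
\smallskip

\noindent Our starting point is the main result of \cite{ABE2}. For $n\ge7$ and every $N$ there is $\e_N>0$ such that, if $\e<\e_N$ and $K\in\mathcal K_\e$ satisfies (H1)--(H3), then $(\mathcal N_K)$ has solutions with energy close to $kS_n/n$ for all even $k\le N$. Under an index condition this holds for all $k\le N$. As $\e_N$ depends on $N$, this gives finitely many solutions for any given $K$.

Infinitely many solutions are known for certain rotationally symmetric functions (Chen--Lin \cite{CL}, Wei--Yan \cite{WY}), for periodic functions on $\R^n$ \cite{LWX}, and for functions specially designed to produce blow up \cite{Le}. Of these works, \cite{CL} is the closest to ours: it exhibits blow up with unbounded energy for $n\geq7$. We show that this is a general feature of nearly constant Morse functions. Our first result has a threshold depending only on the dimension.

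\begin{thm}\label{t1}
Let $n\ge7$. There is $\e(n)>0$ with the following property. Suppose that $K\in\mathcal K_\e$ satisfies {\bf (H1)}, has at least two local maximum points, and
$$
\e\,\log\Big(2+\frac{\|\nabla K\|_\infty}{K_{\min}}\Big)\le\e(n).
$$
Then $(\mathcal N_K)$ has a sequence of solutions $u_k$ with $I_K(u_k)\to\infty$.
\end{thm}

This follows from a conformally invariant criterion, which imposes no lower bound on $K_{\min}$. Given $y\ne y'$ in $\Sn$, take conformal coordinates $x\in\R^n\cup\{\infty\}$ in which $y=0$ and $y'=\infty$. Let $\overline K(r)$ be the mean of $K$ on $\{|x|=r\}$. The number
$$
\cD(y,y')=\int_0^\infty\Big(1-\frac{\overline K(r)}{K(y)}\Big)_+\frac{dr}r
$$
does not depend on the choice of coordinates.

\begin{thm}\label{t2}
Let $n\ge7$. There is $d_n>0$ with the following property. Let $K$ be smooth and positive and satisfy {\bf (H1)}. Let $y$ be a local maximum point of $K$, and suppose that some $y'\ne y$ satisfies $K(y')\ge K(y)$ and
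$$
\cD(y,y')\le d_n\big(K(y)/K_{\max}\big)^{(n-2)/2}.
$$
Then $(\mathcal N_K)$ has a sequence of solutions $u_k$ with $I_K(u_k)\to\infty$.
\end{thm}

Next we allow saddle points, and so cover every configuration of critical points permitted by (H3). The threshold now depends on the shape of $K$, but it is the same for all energy levels.

\begin{thm}\label{t3}
Let $n\ge7$, $m\geq 2$, and let $y_1,\dots,y_m$ be distinct nondegenerate critical points of $h\in C^2(\Sn)$ with $\Delta h(y_i)<0$. Let $0<K_0\in C^2(\Sn)$ be constant near each $y_i$, and let $\eta>0$. There is $\e_0>0$ such that the following holds for $K=K_0+\e h$ with $0<\e<\e_0$.

For every $\mathbf k=(k_1,\dots,k_m)\in\{0,1,2,\dots\}^m$ with at least two nonzero entries, $(\mathcal N_K)$ has a solution $u_{\mathbf k}$ with
$$
1-\eta\le\frac{n\,I_K(u_{\mathbf k})}{S_n\sum_ik_iK_0(y_i)^{(2-n)/2}}\le1+\eta,
$$
and these solutions are pairwise distinct. In particular, for $K=1+\e h$ and {\em every} $N\ge2$, there are at least $\binom{N+m-1}{m-1}-m$ solutions with energy between $(1-\eta)NS_n/n$ and $(1+\eta)NS_n/n$.
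\end{thm}

\begin{rem}
\begin{itemize}
\item None of the theorems uses (H2) or an index condition. The lower bounds of \cite{ABE2} at level $N$ are at most $\binom{N+m-2}{m-2}$. The bound of Theorem \ref{t3} equals this number for $N=2$, exceeds it for $N\ge3$, and grows like $N^{m-1}$.
\item A second point of $\mathcal K^\infty$ is needed: by \cite{KW} there is no solution for $K=1+\e x_{n+1}$. On $\mathbb S^3$ and $\mathbb S^4$ there are arbitrarily pinched functions with two local maxima and no solution \cite{MM2}.
\item We do not know whether the logarithm can be removed from Theorem \ref{t1}, nor whether its two local maxima can be replaced by (H3). Thus, for fixed $N$, the results of \cite{ABE2} apply to some functions that ours do not cover.
\end{itemize}
\end{rem}

The mechanism is the following. A bubble of scale $\mu$ at a point of $\mathcal K^\infty$ pays an energy of order $\mu^2$ to $K$. It gains an energy of order $\mu^{(n-2)/2}$ from whatever lies beneath it. For $n\ge7$ these effects can balance for each bubble of a tower, with errors that do not accumulate. This gives Theorem \ref{t3}. Two-peak solutions for $1+\e h$ are due to Cao--Noussair--Yan \cite{CNY}. Towers for other critical equations appear, for instance, in \cite{Sch,P}.

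In Theorem \ref{t2} we have no quantitative nondegeneracy and no ansatz. The product $\sqrt{u^2+v^2}$ makes the energy subadditive, and turns ``add a bubble at $y$ minus add a bubble at $y'$'' into an operator $\theta$ on chains, with $\theta^2=0$. If the solutions have bounded energy, $\theta$ is exact on the homology of thin energy windows. Smallness of $\cD$ provides chains $\Gamma_k$ of low energy with $\partial\Gamma_k=\theta\Gamma_{k-1}$. Exactness then pushes the point $0$ below the level $0$ without crossing the mountain pass, which is absurd. The $\Gamma_k$ are a variant of the barycenter chains of Bahri--Coron \cite{BC1}, and the algebra is modelled on $S^1$-equivariant homology. Adding one bump at a time to obtain infinitely many solutions without symmetry was done for Schr\"odinger equations by Cerami--Passaseo--Solimini \cite{CPS}, by a different method.

Section 2 introduces the product and the chains $\Gamma_k$. Section 3 proves Theorem \ref{t3}, using only the notation fixed at the start of Section 2. Section 4 establishes the exactness of $\theta$, and Section 5 proves Theorems \ref{t1} and \ref{t2}.

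\section{Topology of the level sets of the Euler--Lagrange functional}

Put $\nu=(n-2)/2>2$ and $p=(n+2)/(n-2)\in(1,2)$. Unless $dx$ or $dt$ is written, integrals are taken with respect to the round volume normalized to $1$, and $|\cdot|_s$ is the $L^s$ norm. Let $L=\frac4{n(n-2)}L_{g_0}$ and let $X=H^1(\Sn)$, with scalar product $\langle u,v\rangle=\int uLv$. Sobolev's inequality reads $|u|_{p+1}\le\|u\|$. Set
$$
I_\tau(u)=\frac12\|u\|^2-\frac1{p+1-\tau}\int Ku_+^{p+1-\tau},\qquad I=I_0,\qquad I^a=\{I<a\}.
$$
Let $\cS$ be the set of critical points of $I$. Its nonzero elements, multiplied by $(n(n-2)/4)^{\nu/2}$, are the solutions of $(\mathcal N_K)$, and $I_K$ corresponds to $S_nI$. For small $\tau>0$ the functional $I_\tau$ satisfies the Palais--Smale condition. Moreover
\begin{equation}\label{tau}
I\le I_\tau+C\tau\ \mbox{ on }X,\qquad I_\tau\to I\ \mbox{ uniformly on compact sets}.
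\end{equation}
In stereographic coordinates centered at any point, the bubbles are
$$
\de_{a,\mu}(x)=\Big(\frac{\mu(1+|x|^2)}{\mu^2+|x-a|^2}\Big)^\nu .
$$
They satisfy $L\de=\de^p$ and $\|\de\|=|\de|_{p+1}=1$.

We use the following two results.

\smallskip
\noindent{\bf (A)} (Struwe \cite{St}; see also \cite{MM1}.) If $I(u_j)\le C$ and $dI(u_j)\to0$, then along a subsequence
$$
u_j=\omega+\sum_{i=1}^lK(a_i)^{-\nu/2}\de_{i,j}+o(1)\quad\mbox{in }X.
$$
Here $\omega\in\cS$, $l\ge0$, the bubble $\de_{i,j}$ concentrates at $a_i\in\Sn$, and different bubbles are asymptotically orthogonal. Each bubble contributes an atom of mass $K(a_i)^{-n/2}$ to the limit of $(u_j)_+^{p+1}$.

\smallskip
\noindent{\bf (B)} (\cite[Theorem 1 and Remark 1.1]{MM1} for $\omega=0$, \cite[Theorem 1.1]{ABE1} for $\omega\ne0$.) Assume (H1) and $n\ge7$. A bounded sequence of critical points of $I_{\tau_j}$, with $\tau_j\downarrow0$, has a subsequence with the same decomposition. The $a_i$ are {\em distinct} points of $\mathcal K^\infty$, and the scales of the bubbles are of order $\tau_j^{1/2}$.

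\smallskip
For $u,v\in X$ define $u*v=(u_+^2+v_+^2)^{1/2}$.

\begin{lem}\label{prod}
The product $*$ is continuous, commutative and associative, and $I(u*v)\le I(u)+I(v)$. If a bubble $\de$ concentrates, then $\|u*s\de-(u+s\de)\|\to0$, uniformly for $u\ge0$ in a compact subset of $X$ and bounded $s\ge0$.
\end{lem}

\begin{proof}
Since $u\mapsto u_+$ is continuous and does not increase $I$, we may assume $u,v\ge0$. For $w=u*v$ we have $\nabla w=(u/w)\nabla u+(v/w)\nabla v$, and all three gradients vanish almost everywhere on $\{w=0\}$. Continuity follows by dominated convergence. The inequality follows from the classical bound $|\nabla w|^2\le|\nabla u|^2+|\nabla v|^2$ and from $w^{p+1}\ge u^{p+1}+v^{p+1}$.

Now take $v=s\de$ and let $u$ run through a convergent sequence. Then $(1-u/w)\nabla u\to0$ in $L^2$, because $v\to0$ in measure. After rescaling the bubble to unit size, the same argument gives $(1-v/w)\nabla v\to0$. Finally $|w-u-v|\le v\to0$ in $L^2$.
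\end{proof}

A {\em chain} will be a finite or countable rational combination of singular simplices of $X$, of which only finitely many meet any given set $\{I\ge a\}$. Let $\ell(z)$ be the maximum of $I$ on the simplices of $z$. The complex $\{\ell<b\}/\{\ell<a\}$ computes the rational homology $H_*(I^b,I^a)$. The shuffle product \cite{EM}, followed by $*$, is an associative and graded commutative product of chains which satisfies the Leibniz rule. By Lemma \ref{prod},
$$
\ell(zz')\le\ell(z)+\ell(z').
$$

For the rest of this section, and in Section 4, $K$, $y$ and $y'$ are as in Theorem \ref{t2}. After composing $K$ with a conformal map and multiplying it by a constant, we may assume that $y'=-y$ and $K(y)=1$. These operations preserve (H1). We use coordinates centered at $y$, write $\cD=\cD(y,y')$, and set
$$
f(s)=\frac{s^2}2-\frac{s^{p+1}}{p+1},\qquad c=\max_{s\geq 0} f=f(1)=\frac1n .
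$$
Let $s_1>1$ be the positive zero of $f$.

For $T$ large, let $\gamma$ and $\gamma'$ be the rays $s\mapsto s\de_{0,e^{-T}}$ and $s\mapsto s\de_{0,e^T}$, $s\ge0$. We view them as $1$-chains by cutting at the multiples of $s_1$. Put $\theta=\gamma-\gamma'$. Then $\partial\theta=0$, and $\theta^2=0$ by graded commutativity. Since $K(y')\ge1$, we have $\ell(\theta)\to c$ as $T\to\infty$.

Triangulate the map $(s,t)\mapsto s\de_{0,e^t}$ on $[0,\infty)\times[-T,T]$, and add a constant simplex to cancel the side $s=0$. This gives a $2$-chain $\Gamma$ with $\partial\Gamma=\theta$. Let $\Gamma_0$ be the point $0$, and let $\Gamma_k=\Gamma^k/k!$ for $k\ge1$. Then
\begin{equation}\label{zig}
\partial\Gamma_k=\theta\,\Gamma_{k-1}.
\end{equation}
The essential feature of the next estimate is that the error does not depend on $k$.

\begin{pro}\label{test}
There is $C_n>0$ such that, if $\cD\le1/C_n$, then $\ell(\Gamma_k)\le kc+C_n\cD$ for all $k$ and $T$.
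\end{pro}

\begin{proof}
In this proof the constants depend only on $n$. Put $t=\log|x|$ and $V=\cosh^{-\nu}$. A point of $\Gamma_k$ has the form $u=(\cosh t)^\nu w(t)$, where $w^2=\sum_{i\le k}s_i^2V(t-t_i)^2$. We have
$$
\int Ku^{p+1}=\kappa\int_\R\overline K(e^t)w^{p+1}dt,\qquad \kappa^{-1}=\int_\R V^{p+1}dt .
$$
Let $M=\max w=w(t_0)$, and let $\bar I$ be the functional $I$ with $K$ replaced by $1$. Then
\begin{equation}\label{e1}
I(u)\le\bar I(u)+\kappa\cD M^{p+1},\qquad\bar I(u)\le\sum_if(s_i)\le kc .
\end{equation}

We improve the second bound when $M$ is large. Let $J=[t_0,t_0+1]$ and $\pi_i=\kappa\int_JV(t-t_i)^{p+1}dt$. Then $\pi_i\le\pi_0(n)<1$, and $\sum\pi_is_i^2\le\kappa M^2$ because $V\le1$. Since $|w'|\le\nu w$, we have $w\ge e^{-\nu}M$ on $J$. Outside $J$ we use $w^{p+1}\ge\sum s_i^{p+1}V(t-t_i)^{p+1}$. This gives
$$
\bar I(u)\le\sum_i\Big(f(s_i)+\frac{\pi_is_i^{p+1}}{p+1}\Big)-\frac{M^{p+1}}C .
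$$
The $i$-th bracket is negative once $s_i$ exceeds a dimensional constant, so it is always at most $c+C\pi_is_i^2$. Hence $\bar I(u)\le kc+CM^2-M^{p+1}/C$. For small $\cD$ it follows that $I(u)\le kc$ whenever $M\ge M_0(n)$. For $M\le M_0(n)$ we use \eqref{e1}.
\end{proof}

Theorem \ref{t2} will be proved by contradiction. For the rest of this section, and in Section 4, we assume that
\begin{equation}\label{bdd}
\sup_\cS I<\infty,\quad\mbox{that is, $\cS$ is bounded in $X$}.
\end{equation}

\begin{lem}\label{spec}
There is a set $\Sigma\subset\R$ containing $0$, which is a finite union of cosets of $c\mathbb Z$, such that $H_*(I^b,I^a)=0$ whenever $[a,b]\cap\Sigma=\emptyset$.
\end{lem}

\begin{proof}
Let $\cS'\subset\cS$ be the set of weak limits $\omega$ occurring in (B). We first show that it is compact. Given $\omega_j\in\cS'$, choose $\tau_j\downarrow0$ and critical points $u_j$ of $I_{\tau_j}$ such that $u_j-\omega_j$ is, up to $o(1)$, a sum as in (B) of at most $m$ bubbles of scale $o(\tau_j^{1/4})$. Take $\tau_j$ so small that $\omega_j^{p+1}$ has integral $o(1)$ on all balls of radius $\tau_j^{1/4}$. By \eqref{bdd} the sequence $(u_j)$ is bounded. By (B), along a subsequence, $u_j-\omega$ has the same form for some $\omega\in\cS'$. Outside $2m$ balls of radius $\tau_j^{1/4}$, all these bubbles tend to zero in $L^{p+1}$. Hence $\omega_j\to\omega$ in $L^{p+1}$, and by elliptic regularity in $C^{2,1/2}$.

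The point $0$ is isolated in $\cS$. Near a positive solution, $I$ is real analytic on $C^{2,1/2}$ and its Hessian is Fredholm. A Lyapunov--Schmidt reduction identifies the nearby critical points and values with those of an analytic function of finitely many variables. Such a function has finitely many critical values on compact sets \cite{SS}. Thus $I(\cS')$ is finite, and we take
$$
\Sigma=\Big\{I(\omega)+\frac1n\sum_{a\in A}K(a)^{-\nu}:\ \omega\in\cS',\ A\subset\mathcal K^\infty\Big\}+c\mathbb Z .
$$

Let $[a,b]\cap\Sigma=\emptyset$, and let $z$ be a finite relative cycle of $(I^b,I^a)$. By \eqref{tau}, for $a'$, $b'$ slightly below $a$, $b$ and all small $\tau$, it is a cycle of the smaller pair $(\{I_\tau\le b'\},\{I_\tau\le a'\})$. By (B), $I_\tau$ has no critical value in $[a',b']$ for small $\tau$. So $z$ bounds.
\end{proof}

For $E\in\Sigma$ we can therefore define
$$
\cH(E)=H_*(I^b,I^a),\qquad a<E<b,\quad[a,b]\cap\Sigma=\{E\}.
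$$
The different choices of $a$ and $b$ are identified by inclusions. For $T$ large, multiplication by $\theta$ gives a map $\theta:\cH(E)\to\cH(E+c)$ of degree one. It does not depend on $T$, because the cycles $\theta$ for two large values of $T$ differ by the boundary of a chain of level at most $c+o(1)$.

\section{Proof of Theorem \ref{t3} by towers of arbitrary height}

Let $\kappa_i=K_0(y_i)$ and $A=\{i:k_i\ge1\}$. The indices $\al=(i,l)$ run over $i\in A$ and $1\le l\le k_i$. Our parameters lie in the box
$$
\mathcal P=\{(\xi_\al,r_\al)_\al:\ \xi_\al\in\R^n,\ |\xi_\al|\le1,\ 1/M\le r_\al\le M\},
$$
where $M$ will be fixed independently of $\mathbf k$ and $\e$. In this section, {\em constants and terms $o(1)$ as $\e\to0$ are uniform in $\mathbf k$, in $\al$ and on $\mathcal P$}.

Define the scales by
$$
\mu_{i,1}=r_{i,1}\,\e^{1/(n-4)},\qquad(\mu_{i,l}/\mu_{i,l-1})^\nu=r_{i,l}\,t_{i,l}\quad(l\ge2),\qquad t_\al:=\e\mu_\al^2 .
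$$
With $q=\nu/(\nu-2)>1$, this means $t_{i,l}=(r_{i,l}^{2/\nu}t_{i,l-1})^q$. By induction on $l$,
\begin{equation}\label{scales}
t_{i,l+1}=o(t_{i,l}),\qquad\mu_{i,l+1}=o(\mu_{i,l}).
\end{equation}
In coordinates centered at $y_i$, let $U_\al=\kappa_i^{-\nu/2}\de_{\mu_\al\xi_\al,\mu_\al}$, and let $\varphi_\al$ be the conformal map $x\mapsto\mu_\al(\xi_\al+x)$. Put
$$
K_\al=\frac{K\circ\varphi_\al}{\kappa_i},\qquad R_{\al\beta}=\frac{U_\beta}{U_\al}\circ\varphi_\al,\qquad R_\al=\sum_{\beta\ne\al}R_{\al\beta},\qquad\Omega_\al=\Big\{\max_{\beta\ne\al}R_{\al\beta}<1\Big\}.
$$
The sets $\varphi_\al(\Omega_\al)$ partition $\Sn$ up to a null set. The kernel $\mathcal Y$ of $L-p$ consists of the first spherical harmonics. It is spanned by $e_0=(|x|^2-1)/(|x|^2+1)$ and $e_j=2x_j/(|x|^2+1)$, $1\le j\le n$. Let $\sigma=(n-1)/(n-2)$.

\begin{lem}\label{est}
We have $R_\al\le C$ on $\Omega_\al$, $|R_\al|_\sigma+|\nabla K_\al|_1\le Ct_\al$, and $|K_\al-1|_s=o(1)$ for each $s<\infty$. Moreover
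$$
\frac1{t_\al}\int(K_\al+pR_\al)\,(e_0,e_1,\dots,e_n)=(F_\al,\,B_i\xi_\al)+o(1),
$$
where
$$
F_{i,1}=r_{i,1}^{\nu-2}\sum_{j\in A\setminus\{i\}}G_{ij}r_{j,1}^\nu-b_i,\qquad F_{i,l}=\frac{G_0\,r_{i,l}}{(1+|\xi_{i,l-1}|^2)^\nu}-b_i\quad(l\ge2).
$$
The invertible matrices $B_i$ and the positive numbers $b_i,G_0,G_{ij}$ depend only on $n$, $K_0$, $h$ and the points $y_i$.
\end{lem}

\begin{proof}
In coordinates centered at $y_i$ we have
\begin{equation}\label{shape}
\Big(\frac{|x|}{1+|x|^2}\Big)^\nu U_{i,l}\asymp\min\Big(\frac{|x|}{\mu_{i,l}},\frac{\mu_{i,l}}{|x|}\Big)^\nu .
\end{equation}
Summing geometric series gives $\sum_\beta U_\beta\le C\max_\beta U_\beta$, which is the first claim.

Each $R=R_{\al\beta}$ is a multiple of a bubble, so $LR\ge0$ and $\int LR=\int R$. The Green function of $L$ belongs to $L^\sigma$. Hence $|R|_\sigma\le C\int R\le C\langle U_\al,U_\beta\rangle$. If $\al$ and $\beta$ belong to the same tower, then
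\begin{equation}\label{Rab}
R_{\al\beta}(x)=(1+|x|^2)^\nu\Big(\frac{\mu_\al\mu_\beta}{\mu_\beta^2+|\mu_\al(\xi_\al+x)-\mu_\beta\xi_\beta|^2}\Big)^\nu .
\end{equation}
By symmetry, this gives $\langle U_\al,U_\beta\rangle\le C\min(\mu_\al/\mu_\beta,\mu_\beta/\mu_\al)^\nu$. For different towers, $\langle U_\al,U_\beta\rangle\le C(\mu_\al\mu_\beta)^\nu$. With \eqref{scales} we obtain $|R_\al|_\sigma\le Ct_\al$.

The same bounds show that, up to $o(t_\al)$ in $L^\sigma$, the sum $R_\al$ reduces to the term $\beta=(i,l-1)$ if $l\ge2$, and to the terms $\beta=(j,1)$, $j\ne i$, if $l=1$. In the first case \eqref{Rab} gives
$$
R_{\al\beta}/t_\al=r_\al(1+|\xi_\beta|^2)^{-\nu}(1+|x|^2)^\nu+o(1).
$$
In the second case $R_{\al\beta}/t_\al$ is, up to $o(1)$, a fixed positive multiple of $r_\al^{\nu-2}r_\beta^\nu(1+|x|^2)^\nu$. These expansions hold locally uniformly in $x$, and therefore in $L^1$ by the $L^\sigma$ bound. The function $(1+|x|^2)^\nu$ has positive integral against $e_0$ and zero integral against $e_1,\dots,e_n$.

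We turn to $K_\al$. The function $K_0\circ\varphi_\al-\kappa_i$ is bounded and vanishes for $|x|\le1/(C\mu_\al)$. Its $W^{1,1}$ norm is $O(\mu_\al^{n-1})$, which is $o(t_\al)$ because $\mu_\al^{n-4}\le C\e$. The spherical gradient of $h\circ\varphi_\al$ is at most $C\mu_\al^2(1+|x|)^3$, and $(1+|x|)^3$ is integrable. This proves the bounds on $K_\al$. By dominated convergence,
$$
\mu_\al^{-2}\big(h\circ\varphi_\al-h(y_i)\big)=\tfrac12D^2h(y_i)[\xi_\al+x,\xi_\al+x]+o(1)\quad\mbox{in }L^1 .
$$
The integral of the main term against $e_0$ is a positive multiple of $\Delta h(y_i)<0$. Its integral against $(e_1,\dots,e_n)$ is a positive multiple of $D^2h(y_i)\xi_\al$.
\end{proof}

We look for a solution of the form $u=\sum_\al U_\al\cdot(v_\al\circ\varphi_\al^{-1})$. Then $(u/U_\al)\circ\varphi_\al=v_\al+\rho_\al$, where $\rho_\al=\sum_{\beta\ne\al}R_{\al\beta}\cdot(v_\beta\circ\varphi_\beta^{-1}\circ\varphi_\al)$. Consider the system
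\begin{equation}\label{sys}
Lv_\al=1_{\Omega_\al}K_\al(v_\al+\rho_\al)^p-Y_\al,\qquad Y_\al\in\mathcal Y .
\end{equation}
Suppose that all $Y_\al$ vanish. By conformal covariance, $L$ applied to the $\al$-th summand of $u$ is then $1_{\varphi_\al(\Omega_\al)}Ku^p$. Hence $Lu=Ku^p$.

\begin{lem}\label{red}
For small $\e$, system \eqref{sys} has a solution which depends continuously on the point of $\mathcal P$ and satisfies $\|v_\al-1\|_{C^1}=o(1)$. Moreover, $Y_\al$ equals the $L^2$ projection of $K_\al+pR_\al$ on $\mathcal Y$ up to $o(t_\al)$.
\end{lem}

\begin{proof}
Write $v_\al=1+\phi_\al$ and $N_\al(\phi)=1_{\Omega_\al}K_\al(v_\al+\rho_\al)^p-1-p\phi_\al$. Let $Y_\al$ be the projection of $N_\al$ on $\mathcal Y$. We have to solve $\phi_\al=(L-p)^{-1}(N_\al-Y_\al)$, where $(L-p)^{-1}$ is bounded from $L^{2n}\cap\mathcal Y^\perp$ to $W^{2,2n}\cap\mathcal Y^\perp\subset C^1$.

Use the norm $\|\phi\|_*=\max_\al|\phi_\al|_\infty$. Changing $\phi$ by $\psi$ changes $\rho_\al$ by at most $R_\al\|\psi\|_*$. Since $R_\al\ge1$ outside $\Omega_\al$, Lemma \ref{est} shows that $1-1_{\Omega_\al}$, $1_{\Omega_\al}R_\al$ and $K_\al-1$ are bounded and tend to zero in measure. Hence $|N_\al(0)|_{2n}=o(1)$. Likewise, on the ball $\|\phi\|_*\le\eta_0$, the map $N_\al$ into $L^{2n}$ has Lipschitz constant at most $C\eta_0+o(1)$. For small $\eta_0$ the contraction principle gives the solution and the $C^1$ bound. Continuity in the parameters follows by dominated convergence.

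For $e\in\{e_0,\dots,e_n\}$ let $Dv=\nabla e\cdot\nabla v-\nu ev$. This is the infinitesimal action of the conformal field $\nabla e$, so $\int Lv\,Dv=0$. Also $(p+1)v^pDv=\mathrm{div}(v^{p+1}\nabla e)$, and $Dv_\al=-\nu e+o(1)$ uniformly. Since $R_\al\le C$ on $\Omega_\al$ and $R_\al\ge1$ elsewhere,
$$
\big|1_{\Omega_\al}(v_\al+\rho_\al)^p-v_\al^p-pv_\al^{p-1}\rho_\al\big|\le CR_\al^\sigma .
$$
Testing \eqref{sys} with $Dv_\al$ and using Lemma \ref{est}, we find
\begin{align*}
\int Y_\al Dv_\al&=-\frac1{p+1}\int v_\al^{p+1}\,\nabla K_\al\cdot\nabla e+p\int K_\al v_\al^{p-1}\rho_\al Dv_\al+O(t_\al^\sigma)\\
&=-\nu\int(K_\al+pR_\al)e+o(t_\al).
\end{align*}
The left side is $-\nu\int Y_\al e+o(|Y_\al|_2)$, and the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We first compute the degree of $(F_{i,1})_{i\in A}$ in the variables $s_i=\log r_{i,1}$. The function $F_{i,1}$ has the sign of $\log(1+F_{i,1}/b_i)$. This equals $(\nu-2)\Phi_i(s)$ up to a term bounded on $\R^A$, where
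$$
\Phi_i(s)=s_i+q\max_{j\ne i}s_j .
$$
Let $s_a\ge s_b$ be the two largest coordinates of $s$, and let $w=\Phi(s)$. Then $w_a=s_a+qs_b$, and $w_j=s_j+qs_a$ for $j\ne a$. Since $q>1$, the positively homogeneous map $\Phi$ vanishes only at $0$, and $w_b$ is the largest coordinate of $w$. If $w$ has distinct coordinates, then $b$ is determined, and each $a\ne b$ gives exactly one preimage. Near it $\Phi$ is linear with determinant $1-q^2<0$. So for large $M$ the map $(F_{i,1})_i$ has no zero on the boundary of $[1/M,M]^A$, and its degree is $1-\#A\ne0$.

Enlarge $M$ so that, for $l\ge2$, we have $F_{i,l}\le-b_i/2$ when $r_{i,l}=1/M$ and $F_{i,l}\ge1$ when $r_{i,l}=M$. There are finitely many sets $A$, so one $M$ serves for all $\mathbf k$. For the same reason, $\max_\al(|F_\al|+|B_i\xi_\al|)$ has a positive lower bound on $\partial\mathcal P$ which is independent of $\mathbf k$. Shrinking $\xi_{i,l-1}$ to $0$ inside $F_{i,l}$ deforms $(F_\al,B_i\xi_\al)_\al$ to a product map of degree $\pm(1-\#A)$, with no zero on $\partial\mathcal P$ along the way. By Lemmas \ref{est} and \ref{red}, for $\e$ below a threshold independent of $\mathbf k$, all $Y_\al$ vanish at some point of $\mathcal P$.

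This gives a positive solution, which satisfies $u=(1+o(1))\sum_\al U_\al$ pointwise. Its energy is
$$
I(u)=\frac1n\sum_{\al=(i,l)}\kappa_i^{-\nu}\int_{\Omega_\al}K_\al(v_\al+\rho_\al)^{p+1}=\frac{1+o(1)}n\sum_ik_i\kappa_i^{-\nu}.
$$

It remains to recover $\mathbf k$ from $u$. Consider a fixed short ray starting at $y_i$. By \eqref{shape}, $|x|^\nu u$ is comparable there to $\max_l\min(|x|/\mu_{i,l},\mu_{i,l}/|x|)^\nu$, up to an additive $o(1)$. By \eqref{scales}, there are constants $0<\eta_1<\eta_2$, independent of $\mathbf k$, such that exactly $k_i$ components of $\{|x|^\nu u>\eta_1\}$ on the ray meet $\{|x|^\nu u>\eta_2\}$. Hence different $\mathbf k$ give different solutions.
\end{proof}

\section{Morse type relations at a local maximum}

We return to the setting of Section 2, including assumption \eqref{bdd}. Our goal is the following relation between the groups $\cH(E)$.

\begin{pro}\label{exact}
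For every $E\in\Sigma$, the sequence $\cH(E-c)\xrightarrow{\ \theta\ }\cH(E)\xrightarrow{\ \theta\ }\cH(E+c)$ is exact.
\end{pro}

We begin with two consequences of the Pohozaev identity. Write $B_r=\{|x|<r\}$. Since $y$ is a nondegenerate local maximum, $x\cdot\nabla K\le-|x|^2/C$ near $x=0$.

\begin{lem}\label{poh}
{\rm(i)} $\sup_{\omega\in\cS}\int_{B_r}\omega^{p+1}\to0$ as $r\to0$.

\noindent{\rm(ii)} Let $u_j\ge0$ be bounded in $X$ and solve $Lu_j=K_ju_j^{p-\tau_j}$, where $\tau_j\downarrow0$ and $K_j\to K$ in $C^1$. Then $\limsup|u_j|_\infty^{\tau_j}\le1$. Consequently {\bf (A)} applies to $(u_j)$, and the points $a_i$ are critical points of $K$.
\end{lem}

\begin{proof}
Let $u\geq 0$ solve $Lu=\widetilde Ku^{p-\tau}$, with $\tau\ge0$ small and $\widetilde K$ close to $K$ in $C^1$. In coordinates centered at any point, $U=(1+|x|^2)^{-\nu}u$ solves
$$
-\Delta U=WU^{p-\tau},\qquad W=n(n-2)(1+|x|^2)^{-\nu\tau}\widetilde K .
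$$
Fix $\beta\in(2,\nu)$. Call $\{r_1\le|x|\le r_2\}$ a {\em neck} if $4r_1\le r_2$, and if $r_2$ and $\int_{r_1/2<|x|<2r_2}u^{p+1}$ are below a suitable small constant. On a neck, the small energy regularity estimate gives $|x|^\nu U\le1$ and $WU^{p-1-\tau}\le(\nu^2-\beta^2)|x|^{-2}$. Comparison with the supersolutions $|x|^{-\nu\pm\beta}$ yields
$$
|x|^\nu U\le(r_1/|x|)^\beta+(|x|/r_2)^\beta .
$$
With the corresponding gradient estimate, the Pohozaev identity on $D=B_{\sqrt{r_1r_2}}$ becomes
\begin{equation}\label{P}
\nu\tau\int_DWU^{p+1-\tau}dx+\int_D(x\cdot\nabla W)U^{p+1-\tau}dx=O\big((r_1/r_2)^\beta\big).
\end{equation}

(i) Otherwise, by \eqref{bdd} and (A), some sequence in $\cS$ has bubbles $\de_{a,\mu}$ concentrating at $y$. Let $d\to0$ be the largest of the numbers $|(a,\mu)|$ for these bubbles. For fixed large $C_0$ and small $r_0$, the set $\{C_0d\le|x|\le r_0\}$ is eventually a neck. On the other hand $\int_{d/2<|x|<2d}u^{p+1}\ge1/C$. So \eqref{P} with $\tau=0$ gives $d^2\le Cd^\beta$, which is impossible.

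(ii) Suppose that $M=|u_j|_\infty$ satisfies $M^\tau\ge1+1/C$ along a subsequence, where $\tau=\tau_j$. Center the coordinates at a maximum point and put $\mu=M^{-(p-1-\tau)/2}\le e^{-1/(C\tau)}$. Elliptic estimates give $U\ge M/2$ on $B_{\mu/C}$. Hence $\int_{B_\mu}U^{p+1-\tau}dx\ge M^{\nu\tau}/C\ge1/C$. Divide $\{\mu<|x|<\sqrt\mu\}$ into a fixed large number of annuli with the same ratio of radii. One of them contains a neck with $r_1/r_2\le e^{-1/(C\tau)}$. Then \eqref{P} gives $\tau\le Ce^{-1/(C\tau)}$, a contradiction.

It follows that $|u_j^p-u_j^{p-\tau_j}|\le o(1)(1+u_j^p)$, so $dI(u_j)\to0$. Center the coordinates at $a_i$, and let $\chi$ be a cutoff equal to $1$ near $a_i$ whose support contains no other concentration point. Test the equation with $\chi\,\partial_kU$. This expresses $\int\chi\,\partial_kW\,U^{p+1-\tau}dx$ by integrals over the support of $\nabla\chi$, where $u_j\to\omega$ strongly. Passing to the limit and subtracting the same identity for $\omega$, we get $\partial_kK(a_i)=0$.
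\end{proof}

Let $\rho>0$ be a small dimensional constant. Fix $r$ so small that on $B_{3r}$ we have $1-\rho\le K\le1$ and $x\cdot\nabla K\le-|x|^2/C$, and that $|\omega|_{L^{p+1}(B_{3r})}\le\rho/2$ for all $\omega\in\cS$. From now on, constants may depend on $K$ and $r$. Put $B=B_r$, and let $P$ be the orthogonal projection of $X$ onto $H^1_0(B)$.

Suppose that $|u-Pu|_{L^{p+1}(B)}<\rho$. Then $w\mapsto I(u-Pu+w)$ is uniformly convex on the ball $\|w\|\le\rho$ of $H^1_0(B)$, and its gradient at $0$ has norm at most $\rho^p$. So it has a unique minimizer $w$, which is interior and depends continuously on $(u-Pu)|_B\in L^{p+1}(B)$. We write $Ru=u-Pu+w$. The function $v=Ru$ satisfies
\begin{equation}\label{v}
Lv=Kv_+^p\ \mbox{ in }B,\qquad|v|_{L^{p+1}(B)}\le2\rho,\qquad|v|\le C\ \mbox{ on }B_{3r/4}.
\end{equation}
The last bound is small energy regularity. By the maximum principle, $Ru\ge0$ if $u\ge0$. For $\omega\in\cS$ we have $\|P\omega\|\le(\rho/2)^p$, and hence $R\omega=\omega$.

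We next define a function which detects a single bubble in $B$. Take smooth cutoffs with values in $[0,1]$ as follows:
\begin{itemize}
\item $\chi_1=1$ on $B_r$, with support in $B_{2r}$;
\item $\chi_2=1$ on $\overline B_{2r}\setminus B_{r/2}$, with support in $B_{3r}\setminus B_{r/4}$;
\item $\chi$ is even on $\R$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-\frac18,\frac18]$, with support in $(-\frac14,\frac14)$.
\end{itemize}
Put $\fm_i(u)=\int\chi_iu_+^{p+1}$. For $\eta\in(0,1)$ let
$$
g(u)=G(\fm_1(u),\fm_2(u))\,\chi\Big(\frac{\|dI(u)\|^2}\eta\Big),\qquad G(t_1,t_2)=\big(\chi(t_1-1)-\chi(t_1)\big)\chi(t_2).
$$
Fix a level $E_1$. For $\zeta=(a,\mu)$, let $X_\zeta$ be the space of $\phi\in H^1_0(B)$ orthogonal to $\de_\zeta$ and to its first derivatives in $\zeta$.

\begin{lem}\label{struct}
If $\eta$ is small, then $Ru$ is defined whenever $I(u)\le E_1$ and $g(u)\ne0$, and the following holds.

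\noindent{\rm(i)} If $g(u)<0$, then $\|Pu\|<\rho$, and so $I\le I(u)$ on the segment from $u$ to $Ru$.

\noindent{\rm(ii)} If $g(u)>0$, then $\fm_1(Ru)<1/2$ and
$$
u=Ru+\al P\de_\zeta+\phi,\qquad\phi\in X_\zeta,\quad|\al-1|\le n\rho,\quad|a|<2r/3 .
$$
Here $(\al,\zeta)$ minimizes $\|\phi\|$ and depends continuously on $u$. Moreover $\mu+\|\phi\|\to0$ uniformly as $\eta\to0$.
\end{lem}

\begin{proof}
Take $\eta_j\to0$ and corresponding functions $u_j$, and apply (A). A bubble at a point of $B_{3r}$ has mass at least $1$. Since $\fm_2(u_j)<1/4$, no bubble concentrates in $\overline B_{2r}\setminus B_{r/2}$. Hence $u_j-Pu_j\to\omega-P\omega$ in $L^{p+1}(B)$. So $Ru_j$ is defined, $\fm_1(Ru_j)\to\fm_1(\omega)$, and $u_j-Ru_j$ is the sum of the terms of (A) concentrating in $B_{r/2}$, up to $o(1)$.

If $g(u_j)<0$, then $\fm_1(u_j)<1/4$. There is no such term, and $Pu_j\to P\omega$. If $g(u_j)>0$, then $|\fm_1(u_j)-1|<1/4$, and there is exactly one. We then use \cite[Proposition 7]{BC1}: a function of $H^1_0(B)$ which is close to a concentrated $\al P\de_\zeta$ has a unique nearest point of this form. That point depends continuously on the function, and the remainder lies in $X_\zeta$.
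\end{proof}

The next lemma shows that this bubble can be concentrated at $y$ without raising the energy, whatever happens outside $B$.

\begin{lem}\label{conc}
Let $\eta$ be small, $I(u)\le E_1$ and $g(u)>0$. There is a path $u(t)=Ru+\al P\de_{\zeta(t)}+\phi(t)$, $t\ge0$, which starts at $u$ and is continuous in $(t,u)$, along which $I$ is nonincreasing. As $t\to\infty$, we have $\zeta(t)\to0$ and $\phi(t)\to0$, uniformly for $u$ in compact sets. In particular,
\begin{equation}\label{low}
f(\al)+I(Ru)\le I(u).
\end{equation}
\end{lem}

\begin{proof}
Write $v=Ru$, $\de=\de_\zeta$, $u_0=v+\al P\de$ and $Z=(\mu/|\zeta|)\,\zeta\cdot\partial_\zeta\de$. The symbols $o(\cdot)$ refer to $\eta\to0$. We have $|Z|\le C\de$. By the maximum principle, $P\de-\de$ and $PZ-Z$ are $O(\mu^\nu)$ in $L^\infty(B)$. They are also $O(\mu^\nu)$ in $X$. In particular $|PZ|\le C\de$.

Let $N=\big(\de\,(|v|+\mu^\nu)\big)^{p/2}$. By \eqref{v}, and since $\de\le C\mu^\nu$ outside $B_{3r/4}$,
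$$
|N|_{L^{(p+1)/p}(B)}\le C\mu^{(n+2)/4}|\log\mu|=o(\mu^2),
$$
where we used $n\ge7$. As $1<p<2$, the following bounds hold in $B$ for $0\le t\le1$:
\begin{align}
|(u_0)_+^p-v_+^p-(\al\de)^p|&\le CN,\label{pt1}\\
\de\,|(u_0+t\phi)_+^{p-1}-(\al\de)^{p-1}|&\le C(N+\de^{p-1}|\phi|).\label{pt2}
\end{align}
From \eqref{v} and \eqref{pt1} we get, for $\psi\in H^1_0(B)$,
$$
dI(u_0)\psi=\int(\al-\al^pK)\de^p\psi+o(\mu^2)\|\psi\| .
$$
Since $\nabla K(0)=0$, we have $|(K-K(a))\de^p|_{L^{(p+1)/p}(B)}\le C\mu|\zeta|$. Therefore
\begin{equation}\label{d1}
|dI(u_0)\psi|\le C\mu|\zeta|\,\|\psi\|\qquad\mbox{if }\langle\psi,\de\rangle=0 .
\end{equation}
Next, $\int\de^pZ=0$. Differentiating $\int K\de_{t\zeta}^{p+1}=\int K(tx)\de^{p+1}$ at $t=1$ gives
$$
\int K\de^pZ=\frac\mu{(p+1)|\zeta|}\int(x\cdot\nabla K)\de^{p+1}\le-\frac{\mu|\zeta|}C .
$$
Hence
\begin{equation}\label{d2}
dI(u_0)PZ\ge\mu|\zeta|/C .
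\end{equation}

The spectrum of $L$ gives $\|\phi\|^2-p\int\de^{p-1}\phi^2\ge\frac4{n+4}\|\phi\|^2$ on $X_\zeta$. Also $(u_0+t\phi)_+^{p-1}\le(\al\de)^{p-1}+|v+t\phi|^{p-1}$. As $\rho$ is small, it follows that
\begin{equation}\label{d3}
\big(dI(u)-dI(u_0)\big)\phi\ge\tfrac2{n+4}\|\phi\|^2 .
\end{equation}
Finally, $\langle\phi,PZ\rangle=p\int\de^{p-1}\phi Z=0$. By \eqref{pt2},
\begin{equation}\label{d4}
\begin{split}
\big|\big(dI(u)-dI(u_0)\big)PZ\big|&\le C\int_B|K-K(a)|\de^p|\phi|+C\|\phi\|^2+o(\mu^2)\\
&\le C\|\phi\|^2+o(\mu|\zeta|).
\end{split}
\end{equation}

Let $\kappa>0$ be small, and move $\zeta$ by $\dot\zeta=-\kappa(\mu/|\zeta|)\zeta$. The ratio $\mu/|\zeta|$ stays constant, so $\zeta(t)$ decays exponentially. Let $\Pi(t)$ be the orthogonal projection of $H^1_0(B)$ onto $X_{\zeta(t)}$. The complement of $X_\zeta$ is spanned by $P\de$ and the functions $\mu\,\partial_{\zeta_k}P\de$, whose Gram matrix is uniformly invertible. Since $|\dot\zeta|=\kappa\mu$, this gives $\|\dot\Pi\|\le C\kappa$.

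Move $\phi$ by $\dot\phi=(\dot\Pi\Pi-\Pi\dot\Pi)\phi-\phi$. Then $\phi(t)\in X_{\zeta(t)}$, $\|\phi(t)\|=e^{-t}\|\phi(0)\|$, and
$$
\dot u=-\kappa\al PZ-\phi+\dot\Pi\phi .
$$
Differentiating $\langle\phi,\de\rangle=0$ shows that $\langle\dot\Pi\phi,\de\rangle=0$. The estimates \eqref{d1}--\eqref{d4} remain valid along the path, and give
$$
\frac d{dt}I(u(t))\le-\Big(\frac\kappa C-o(1)\Big)\mu|\zeta|-\Big(\frac2{n+4}-C\kappa\Big)\|\phi\|^2 .
$$
This is nonpositive if first $\kappa$ and then $\eta$ are small. Letting $t\to\infty$ gives \eqref{low}.
\end{proof}

From now on $\eta$ is fixed. We show that the homology of a thin window is carried by the set where $|g|$ is close to $1$.

\begin{lem}\label{def}
Let $E\le E_1-1$ and let $\sigma>0$ be small. For every compact $\mathcal C\subset I^{E+\sigma}$ and every $\sigma'>0$, there is a homotopy $\Psi_t:\mathcal C\to X$, $0\le t\le1$, starting at the inclusion, such that
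\begin{itemize}
\item[\rm(a)] $I(\Psi_tu)\le I(u)+\sigma'$;
\item[\rm(b)] $|g(\Psi_tu)-g(u)|<1/8$ whenever $I(\Psi_tu)\ge E-\sigma$;
\item[\rm(c)] $|g(\Psi_1u)|>3/4$ whenever $I(\Psi_1u)\ge E-\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Define $g_\tau$ in the same way as $g$, with $I_\tau$ in place of $I$ and the exponent $p+1-\tau$ in $\fm_1$ and $\fm_2$. It is of class $C^1$. The set $\{I_\tau\le E_1,\ \|dI_\tau\|\le1\}$ is bounded uniformly in small $\tau\ge0$. So $dg_\tau$ is uniformly bounded on $\{I_\tau\le E_1\}$. We claim that there is $\lambda_0>0$ such that, for each small $\tau>0$,
\begin{equation}\label{bar}
\inf\big\{\|d(I_\tau+\lambda g_\tau)(u)\|:\ |\lambda|\le\lambda_0,\ I_\tau(u)\le E_1,\ |g_\tau(u)|\le\tfrac78\big\}>0 .
\end{equation}

Suppose that the infimum vanishes for some small $\lambda_0$ and $\tau$. Along a minimizing sequence we eventually have $\|dI_\tau\|^2<\eta/8$, so the last factor of $g_\tau$ is locally equal to $1$. By subcritical compactness, a subsequence converges to a nonnegative solution of
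$$
Lu=\widetilde Ku^{p-\tau},\qquad\widetilde K=K-\lambda(p+1-\tau)(\chi_1\partial_1G+\chi_2\partial_2G),\qquad|G|\le\tfrac78 .
$$
Here $G$ and its derivatives are evaluated at the two masses of $u$. If the claim fails, we have such solutions with $\lambda,\tau\to0$. By Lemma \ref{poh}(ii), their only possible concentration point in $B_{3r}$ is $y$. So the masses tend to $(l+\fm_1(\omega),\fm_2(\omega))$, where $l$ is the number of bubbles at $y$. As $\fm_i(\omega)<1/8$, the function $G$ is constant near this point. Thus eventually $\widetilde K=K$. But then (B) gives $l\le1$, so that $|G|=1$. This proves \eqref{bar}.

Let $\mathcal A=\{|I_\tau-E|\le2\sigma,\ |g_\tau|\le7/8\}$. At a point of $\mathcal A$, the shortest vector $V$ of the segment $\{\nabla I_\tau+\lambda\nabla g_\tau:|\lambda|\le\lambda_0\}$ satisfies $d(I_\tau\pm\lambda_0g_\tau)V\ge\|V\|^2$. By \eqref{bar} and a partition of unity, there are $\kappa_\tau>0$ and a bounded locally Lipschitz vector field on $X$ whose flow satisfies
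$$
\lambda_0\Big|\frac d{dt}g_\tau\Big|\le-\frac d{dt}I_\tau\ \mbox{ everywhere},\qquad\frac d{dt}I_\tau\le-\kappa_\tau\ \mbox{ on }\mathcal A .
$$
Let $\Psi_t$ be this flow at time $5\sigma t/\kappa_\tau$. For $\tau$ small, (a) follows from \eqref{tau}.

Suppose that $w=\Psi_tu$ satisfies $I(w)\ge E-\sigma$. By \eqref{tau}, we have $|I_\tau-E|\le2\sigma$ on the trajectory from $u$ to $w$. So $g_\tau$ oscillates there by at most $4\sigma/\lambda_0$. If $t=1$, the trajectory cannot have stayed in $\mathcal A$, so it has met $\{|g_\tau|>7/8\}$.

It remains to compare $g_\tau$ with $g$. On $\mathcal C$ we have $g_\tau\to g$ uniformly. At $w$, both functions vanish unless $w$ lies in a fixed bounded set. In that case $I_\tau(w)-I(w)\le3\sigma$ gives
$$
\int|w_+^{p+1}-w_+^{p+1-\tau}|\le C(\sigma+\tau).
$$
For $s\ge1$ we have $(s^p-s^{p-\tau})^{(p+1)/p}\le s^{p+1}-s^{p+1-\tau}$, so $\|dI_\tau(w)-dI(w)\|$ is small as well. Thus $g_\tau(w)-g(w)\to0$ uniformly as $\sigma,\tau\to0$. This gives (b) and (c).
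\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
Take $E_1=E+2$, then $\eta$ as above, and then $\sigma$ small. A {\em cycle at level $E$} will be a finite chain in $I^{E+\sigma}$ with boundary in $I^{E-\sigma}$. We always apply Lemma \ref{def} with $\sigma'$ so small that the chains involved stay in their open sublevel sets. We may increase $T$ whenever necessary. Put
$$
Q(s,v)=(s\de_{0,e^{-T}})*v,\qquad Q'(s,v)=(s\de_{0,e^T})*v .
$$
If $z$ is a cycle at some level, then $\gamma z$ and $\gamma'z$ are represented at the next level by the images of $[0,s_1]\times z$ under $Q$ and $Q'$. On $\{I\le E_1,\ g>0\}$ define $\pi(u)=(\al,Ru)$.

\smallskip
\noindent{\bf Step 1: suspension.} For $\cV\subset X$, let $\widehat\cV^t=\{(s,v)\in[0,s_1]\times\cV:f(s)+I(v)<t\}$. If $a<b$ and $\cV\subset I^{a+c}$, then $z\mapsto[0,s_1]\times z$ induces an isomorphism
\begin{equation}\label{susp}
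H_*(\cV\cap I^b,\cV\cap I^a)\cong H_{*+1}(\widehat\cV^{b+c},\widehat\cV^{a+c}).
\end{equation}
Indeed, for $t\in\{a,b\}$, the set $\widehat\cV^{t+c}$ is the union of the relatively open sets $[0,s_1]\times(\cV\cap I^t)$ and $\widehat\cV^{t+c}\cap\{s\ne1\}$. The latter retracts by deformation onto $\{0,s_1\}\times\cV$. By excision, the cross product maps $H_*(\cV\cap I^t)$ isomorphically onto $H_{*+1}(\widehat\cV^{t+c},\{0,s_1\}\times\cV)$. The five lemma gives \eqref{susp}.

\smallskip
\noindent{\bf Step 2: splitting.} Let $z$ be a cycle at level $E$. Apply Lemma \ref{def}, subdivide, and discard the simplices lying in $I^{E-\sigma}$. We find that $z$ is homologous to $z^++z^-$, where $z^\pm$ is a cycle at level $E$ carried by $\{\pm g>3/4\}$. By (b), we can take $z^+=0$ if $g\le0$ on $z$.

We may assume that $z^\pm$ consist of nonnegative functions. Indeed, shrinking $u_-$ to zero does not increase $I$ and does not change $\fm_1,\fm_2$. Nor does it increase $\|dI(u)\|^2=\|dI(u_+)\|^2+\|u_-\|^2$.

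\smallskip
\noindent{\bf Step 3: removing $z^+$.} Let $\cV=\{v\ge0:\fm_1(v)<1/2,\ I(v)<E-c/2\}$. By Lemma \ref{struct} and \eqref{low}, $\pi z^+$ is a cycle of $(\widehat\cV^{E+\sigma},\widehat\cV^{E-\sigma})$.

For large $T$, the cycle $z^+$ is homologous to $Q\pi z^+$. To see this, follow the path of Lemma \ref{conc} up to a large time $t$ and pass linearly to $Ru+\al\de_{\zeta(t)}$. Then move $\zeta(t)$ along a segment to $(0,e^{-T})$, and pass linearly to $Q\pi u$ using Lemma \ref{prod}. During the last three stages the energy is $f(\al)+I(Ru)+o(1)\le I(u)+o(1)$.

By \eqref{susp}, $\pi z^+$ is homologous to $[0,s_1]\times z'$ for some cycle $z'$ at level $E-c$ carried by $\cV$. Since $I(Q(s,v))\le f(s)+I(v)+o(1)$, we conclude that $z^+$ is homologous to $\gamma z'$. Hence $z-\theta z'$ is homologous to $z^-+Q'([0,s_1]\times z')$. On this cycle $\fm_1<1/2$ for large $T$, so $g\le0$. By Step 2, $z-\theta z'$ is homologous to a cycle $\tilde z$ of nonnegative functions on which $g<-3/4$.

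\smallskip
\noindent{\bf Step 4: conclusion.} Suppose that $\theta[z]=0$. Then $\theta[\tilde z]=0$ because $\theta^2=0$. It suffices to show that $[\tilde z]=0$.

Let $J=\{s\geq 0:f(s)\ge c-3\sigma\}$, an interval of length $O(\sqrt\sigma)$ around $1$. The chains $w=Q(J\times\tilde z)$ and $w'=Q'(J\times\tilde z)$ are cycles at level $E+c$, and $w-w'$ represents $\theta[\tilde z]$. As above, $g\le0$ on $w'$. By Lemma \ref{prod}, as $T\to\infty$ the values of $\fm_1$, $\fm_2$ and $\|dI\|^2$ at $Q(s,u)$ tend to
$$
\fm_1(u)+s^{p+1},\qquad\fm_2(u),\qquad\|dI(u)\|^2+f'(s)^2 .
$$
So on $w$ we have $g(Q(s,u))=-g(u)+O(\sqrt\sigma)+o(1)>5/8$.

Let $\mathcal L=I^{E+c-\sigma}$ and $\mathcal O^\pm=I^{E+c+\sigma}\cap\{\pm(g-\frac12)>0\}$. Take a finite chain in $I^{E+c+\sigma}$ whose boundary is $w-w'$ modulo $\mathcal L$. Apply Lemma \ref{def} at level $E+c$ to this chain together with $w$ and $w'$. By (c), the deformed chain lies in $\mathcal L\cup\mathcal O^+\cup\mathcal O^-$. By (b), so do the tracks of $w$ and $w'$. Thus $w-w'$ bounds in this union modulo $\mathcal L$. The open sets $\mathcal O^\pm$ are disjoint, so by excision $w$ bounds in $(\mathcal O^+,\mathcal O^+\cap\mathcal L)$. By \eqref{low}, $\pi w$ then bounds in $(\widehat\cV^{E+c+\sigma},\widehat\cV^{E+c-\sigma})$, where now $\cV=I^{E+c/2}$.

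Finally we check that $\pi Q(s,u)\to(s,Ru)$ uniformly on $J\times\tilde z$ as $T\to\infty$. Write $\de=\de_{0,e^{-T}}$. By Lemma \ref{prod} and the continuity of $R$, we have $RQ(s,u)\to Ru$. So the decomposition of $Q(s,u)$ reads
$$
\al P\de_\zeta+\phi=u-Ru+s\de+o(1).
$$
As $\|\phi\|$ and $\|u-Ru\|\le2\rho$ are small, $\langle\de_\zeta,\de\rangle\ge1/2$. Hence $\de_\zeta$ concentrates too, and
$$
\|\phi\|^2=\|u-Ru\|^2+\|s\de-\al\de_\zeta\|^2+o(1).
$$
The minimality of $\|\phi\|$ forces $\al\to s$.

Thus $J\times R\tilde z$ bounds in $(\widehat\cV^{E+c+\sigma},\widehat\cV^{E+c-\sigma})$. By \eqref{susp}, $[R\tilde z]=0$ in $\cH(E)$. By Lemma \ref{struct}(i), $[\tilde z]=[R\tilde z]=0$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $d_n=1/(2nC_n)$, with $C_n$ from Proposition \ref{test}. Normalize as in Section 2, and suppose that \eqref{bdd} holds. Put $c_*=\frac1nK_{\max}^{-\nu}$. Then $\cD\le1/C_n$ and $C_n\cD<c_*$.

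By Sobolev's inequality, $I\ge0$ on the ball $\|u\|\le K_{\max}^{-\nu/2}$, and $I\ge c_*$ on its boundary. For a $0$-chain $z$, let $\iota(z)$ be the sum of the coefficients of its points inside this ball. Then
\begin{equation}\label{mp}
\iota(z)=0\ \mbox{ if }\ell(z)<0,\qquad\iota(\partial w)=0\ \mbox{ if }\ell(w)<c_* .
\end{equation}

Choose $b_0>b_1>\dots>b_M$ outside $\Sigma$, with $C_n\cD<b_0<c_*$ and $b_M<0$, such that each interval $(b_{i+1},b_i)$ contains exactly one point $E^i$ of $\Sigma$. Let $c'=\max(c,\ell(\theta))$. Fix $T$ so large that $[b_i+jc,\,b_i+jc']\cap\Sigma=\emptyset$ for $0\le i,j\le M$. Then
$$
H_*(I^{b_i+jc'},I^{b_{i+1}+jc'})=\cH(E^i+jc),
$$
and multiplication by $\theta$ maps the $j$-th of these pairs into the $(j+1)$-th.

We claim that for each $0\le i\le M$ there are chains $z_0,\dots,z_{M-i}$, with $z_j$ of degree $2j$, such that
\begin{equation}\label{ind}
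\iota(z_0)=1,\qquad\partial z_j=\theta z_{j-1}\quad(j\ge1),\qquad\ell(z_j)<b_i+jc' .
\end{equation}
For $i=0$ we take $z_j=\Gamma_j$, by \eqref{zig} and Proposition \ref{test}. Assume \eqref{ind} for some $i<M$. We lower $z_0,\dots,z_{M-i-1}$ one after another.

Let $j<M-i$, and suppose that $\ell(z_k)<b_{i+1}+kc'$ already holds for $k<j$. Then $z_j$ defines a class in $\cH(E^i+jc)$. This class is annihilated by $\theta$, because $\theta z_j=\partial z_{j+1}$. By Proposition \ref{exact},
$$
z_j=\theta z+\partial w+z_j',
$$
where
$$
\ell(z)<b_i+(j-1)c',\quad\ell(\partial z)<b_{i+1}+(j-1)c',\quad\ell(w)<b_i+jc',\quad\ell(z_j')<b_{i+1}+jc' .
$$
For $j=0$ we have $z=0$ for reasons of degree. Make the replacements
$$
z_{j-1}\to z_{j-1}+\partial z,\qquad z_j\to z_j',\qquad z_{j+1}\to z_{j+1}+\theta w ,
$$
omitting the first if $j=0$. Since $\partial(\theta\,\cdot)=-\theta\,\partial$ and $\theta^2=0$, we have
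$$
\partial z_j'=\theta(z_{j-1}+\partial z),\qquad\partial(z_{j+1}+\theta w)=\theta z_j',\qquad\theta(z_{j+1}+\theta w)=\theta z_{j+1}.
$$
Together with \eqref{mp}, this shows that \eqref{ind} is preserved. The improved bound now holds for all $k\le j$. After the step $j=M-i-1$ we drop $z_{M-i}$, and obtain \eqref{ind} for $i+1$.

For $i=M$ we get $\iota(z_0)=1$ and $\ell(z_0)<0$, which contradicts \eqref{mp}. Hence \eqref{bdd} is false, and the energies of the solutions are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $y\ne y'$ be local maximum points with $K(y')\ge K(y)$, and put $\Lambda=\|\nabla K\|_\infty/K_{\min}$. The coordinates defining $\cD$ can be chosen so that $|x|=|\xi-y|/|\xi-y'|$ at the point $\xi\in\Sn\subset\R^{n+1}$. The sphere $\{|x|=r\}$ then lies within geodesic distance $\pi r$ of $y$, and within distance $\pi/r$ of $y'$. Therefore
$$
\cD(y,y')\le2\int_0^1\min(\e,\pi\Lambda r)\frac{dr}r\le2\e\Big(1+\log_+\frac{\pi\Lambda}\e\Big).
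$$
The right side tends to zero with $\e\log(2+\Lambda)$, while $K(y)/K_{\max}\ge1/(1+\e)$. So Theorem \ref{t2} applies if $\e(n)$ is small enough.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABE1} M. Ahmedou, M. Ben Ayed and K. El Mehdi, {\it Nirenberg problem on high dimensional spheres: Blow up with residual mass phenomenon}, arXiv:2404.13341.
\bibitem{ABE2} M. Ahmedou, M. Ben Ayed and K. El Mehdi, {\it On the Nirenberg problem on spheres: Arbitrarily many solutions in a perturbative setting}, arXiv:2407.18622.
\bibitem{B} A. Bahri, {\it An invariant for Yamabe-type flows with applications to scalar-curvature problems in high dimension}, Duke Math. J. 81 (1996), 323--466.
\bibitem{BC1} A. Bahri and J.-M. Coron, {\it On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.
\bibitem{BC2} A. Bahri and J.-M. Coron, {\it The scalar-curvature problem on the standard three-dimensional sphere}, J. Funct. Anal. 95 (1991), 106--172.
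\bibitem{CNY} D. Cao, E. Noussair and S. Yan, {\it On the scalar curvature equation $-\Delta u=(1+\e K)u^{(N+2)/(N-2)}$ in $\R^N$}, Calc. Var. Partial Differential Equations 15 (2002), 403--419.
\bibitem{CPS} G. Cerami, D. Passaseo and S. Solimini, {\it Infinitely many positive solutions to some scalar field equations with nonsymmetric coefficients}, Comm. Pure Appl. Math. 66 (2013), 372--413.
\bibitem{CY} S.-Y. A. Chang and P. Yang, {\it A perturbation result in prescribing scalar curvature on $S^n$}, Duke Math. J. 64 (1991), 27--69.
\bibitem{CL} C.-C. Chen and C.-S. Lin, {\it Blowing up with infinite energy of conformal metrics on $S^n$}, Comm. Partial Differential Equations 24 (1999), 785--799.
\bibitem{EM} S. Eilenberg and S. Mac Lane, {\it On the groups $H(\Pi,n)$, I}, Ann. of Math. 58 (1953), 55--106.
\bibitem{KW} J. Kazdan and F. Warner, {\it Existence and conformal deformation of metrics with prescribed Gaussian and scalar curvatures}, Ann. of Math. 101 (1975), 317--331.
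\bibitem{Le} M. C. Leung, {\it Construction of blow-up sequence for the conformal scalar curvature equation on $S^n$. I, II, and Appendix}, arXiv:1110.1157.
\bibitem{Li} Y. Y. Li, {\it Prescribing scalar curvature on $S^n$ and related problems}, I, J. Differential Equations 120 (1995), 319--410; II, Comm. Pure Appl. Math. 49 (1996), 541--597.
\bibitem{LWX} Y. Y. Li, J. Wei and H. Xu, {\it Multi-bump solutions of $-\Delta u=K(x)u^{(n+2)/(n-2)}$ on lattices in $\R^n$}, arXiv:1305.4698.
\bibitem{MM1} A. Malchiodi and M. Mayer, {\it Prescribing Morse scalar curvatures: blow-up analysis}, Int. Math. Res. Not. (2021); arXiv:1812.09457.
\bibitem{MM2} A. Malchiodi and M. Mayer, {\it Prescribing Morse scalar curvatures: pinching and Morse theory}, Comm. Pure Appl. Math. 76 (2023); arXiv:1909.03190.
\bibitem{P} B. Premoselli, {\it Towers of bubbles for Yamabe-type equations and for the Br\'ezis--Nirenberg problem in dimensions $n\ge7$}, arXiv:2009.01515.
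\bibitem{Sch} R. Schoen, {\it The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation}, Comm. Pure Appl. Math. 41 (1988), 317--392.
\bibitem{SS} J. Sou\v cek and V. Sou\v cek, {\it Morse--Sard theorem for real-analytic functions}, Comment. Math. Univ. Carolinae 13 (1972), 45--51.
\bibitem{St} M. Struwe, {\it A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.
\bibitem{WY} J. Wei and S. Yan, {\it Infinitely many solutions for the prescribed scalar curvature problem on $S^N$}, J. Funct. Anal. 258 (2010), 3048--3081.
\end{thebibliography}

\end{document}
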